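\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}
\title[Signatures of relative Hilbert schemes]{Signatures and Frobenius traces of relative Hilbert schemes for linear systems through tropical points}
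\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For curves on a toric surface through points near the tropical limit, the relative Hilbert schemes have canonical small resolutions. We show that over $\R$ the Euler characteristic of the real locus of the resolution is its signature. This proves, and extends, a conjecture of G\"ottsche and Shende. Over a $p$-adic field the whole $\chi_{-y}$ genus acquires a meaning: its value at $y=q$ is the trace of Frobenius. We also show that Lehn's secant plane problem has only real solutions for these linear systems.
\end{abstract}

\maketitle

\section{Introduction}

The $\delta$-nodal curves in a sufficiently ample linear system $\P^\delta\subset|L|$ on a surface are counted by a linear combination of the Euler numbers of the relative Hilbert schemes $\cC^{[n]}\to\P^\delta$ \cite{KST}. G\"ottsche and Shende \cite{GS1} refined this count by means of the genus
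\[\chi_{-y}(M)=\sum_{i,j}(-1)^{i+j}\,h^i(M,\Omega^j_M)\,y^j,\]
and computed the outcome for Abelian and K3 surfaces in \cite{GS2}. On toric surfaces they predicted agreement with the tropical invariants of \cite{BG}. At $y=-1$ the latter are signed counts of real curves through \emph{subtropical} points, that is, real points close to a generic tropical limit \cite{M1,IM}. The genus, on the other hand, becomes the signature $\sigma$ at $y=-1$. To explain why signatures should count real curves, they proposed the following.

\begin{conj}\cite[Conj.~13]{GS1}\label{conj}
For the linear system of plane curves of degree $d$ through a subtropical configuration, $\chi(\cC^{[n]}(\R))=\sigma(\cC^{[n]})$ whenever $\cC^{[n]}$ is smooth.
\end{conj}

The smoothness assumption is severe. As soon as $\delta\ge2$, each assigned point is a singular point of some curve of the system, and this makes $\cC^{[n]}$ singular. We will resolve these singularities and prove the identity for the resolution, on any toric surface. It turns out to be the real case of a statement which accounts for every coefficient of $\chi_{-y}$.

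From now on $S$ is a smooth projective toric surface with split torus $T$ and boundary $\partial S$, and $L$ is ample. All ground fields have characteristic zero. We write $\dim|L|=r+\delta$, and $\P^\delta\subset|L|$ is the system of curves through $p_1,\dots,p_r\in T$.

\begin{defn}
A curve in $|L|$ is \emph{bad} if it is non-reduced, or contains a component of $\partial S$ on which $\omega_S$ has degree $\ge0$. We call $\delta$ \emph{admissible} if the bad curves have codimension $>\delta$.

Points $p_i$ over a field with a non-archimedean absolute value are \emph{tropically general} if $(\log|p_1|,\dots,\log|p_r|)\in\R^{2r}$ avoids the finitely many hyperplanes described in Section~\ref{sec:points}. When the absolute value is trivial on $\Q$, these are rational linear hyperplanes depending only on $S,L,r$. For $(s_i,b_i)_{i\le r}$ outside them, we call the real configuration $p_i=(\pm t^{s_i},\pm t^{b_i})$, $t\gg0$, \emph{subtropical}.
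\end{defn}

This is the definition of \cite[Lem.~2.7]{IM}, with genericity of the exponents understood in the sense just given. The signs are arbitrary, and the lower bound on $t$ may depend on $n$. For plane curves every $\delta\le 2d-2$ is admissible. On any $S$, $\delta$ is admissible if $L$ is $\delta$-very ample \cite[Prop.~2.1]{KST}.

\begin{defn}
Let $\hC^{[n]}$ be the scheme of triples $x=(C,Z,W)$, where $C\in\P^\delta$, the subschemes $Z\subset W\subset C$ have lengths $n$ and $n+r$, and $I_Z/I_W\cong\bigoplus_i\oO_{p_i}$. We put $G_x:=I_{Z/C}\otimes L$. Thus $\hC^{[n]}\to\cC^{[n]}$ parameterizes the choices of a one-dimensional quotient of $G_x$ at each $p_i$.
\end{defn}

In the theorems below $\delta$ is assumed admissible.

\begin{thm}\label{thm:res}
For tropically general or subtropical points, $\hC^{[n]}$ is a smooth connected projective variety of dimension $n+\delta$. The map $\hC^{[n]}\to\cC^{[n]}$ is a small resolution, and is an isomorphism over the smooth locus.
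\end{thm}

So the cohomology of $\hC^{[n]}$ is the intersection cohomology of $\cC^{[n]}$, and $\sigma(\hC^{[n]})$ is the Goresky--MacPherson signature of $\cC^{[n]}$. Our main results are the next two theorems.

\begin{thm}\label{thm:real}
For subtropical real points and every $n$,
\[\chi\big(\hC^{[n]}(\R)\big)=\sigma\big(\hC^{[n]}\big).\]
\end{thm}

\begin{thm}\label{thm:padic}
Let $K$ be a $p$-adic field with residue field $\mathbb F_q$, let $\ell\nmid q$, and let the $p_i\in T(K)$ be tropically general. Write $\chi_{-y}(\hC^{[n]})=\sum_j\kappa_jy^j$. Then, in the Grothendieck group of $\ell$-adic representations of $\operatorname{Gal}(\overline K/K)$,
\[\sum_i(-1)^i\big[IH^i(\cC^{[n]}_{\overline K},\Q_\ell)\big]=\sum_j\kappa_j\,[\Q_\ell(-j)].\]
In particular, every lift of the geometric Frobenius has alternating trace $\chi_{-y}(\hC^{[n]})|_{y=q}$.
\end{thm}

Both theorems say that $y$ is the inverse of the cyclotomic character, which is $-1$ on complex conjugation and $q$ on Frobenius.

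\begin{cor}\label{cor:conj}
Conjecture~\ref{conj} holds.
\end{cor}

Let $g$ be the arithmetic genus of $L$. Applying the change of variable of \cite{GS1} to the resolutions, we define polynomials $\widehat N^i(y)$ by
\[\sum_{n\ge0}\chi_{-y}(\hC^{[n]})z^n=\sum_{i\ge0}\widehat N^i(y)\,z^i\big((1-z)(1-yz)\big)^{g-1-i}.\]
Theorem~\ref{thm:real} then does what the conjecture was meant to do.

\begin{cor}\label{cor:W}
Let $L$ be $\delta$-very ample, or let $S=\P^2$ and $\delta\le2d-2$. Then $(-1)^\delta\widehat N^\delta(-1)$ is the number of real $\delta$-nodal curves through a subtropical configuration, each counted with the sign $(-1)^{\#\text{solitary nodes}}$.
\end{cor}

The method also applies to the $n$-secant $(n-2)$-planes of a surface in $\P^{3n-2}$, whose enumeration was studied by Lehn \cite{Le}.

\begin{thm}\label{thm:sec}
Let $\delta=3n-2$, and let the points be subtropical. Then every subscheme of $S_\C\smallsetminus\{p_1,\dots,p_r\}$ of length $n$ which fails to impose independent conditions on $\P^\delta$ is real. In the setting of Theorem~\ref{thm:padic}, every such subscheme over $\overline K$ is defined over $K$.
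\end{thm}

For $n=1$ these subschemes are the unassigned base points of a pencil. For $n=2$ they are the double points of a surface in $\P^4$.

The identity $\chi=\sigma$ is known for real varieties near a non-singular tropical limit, by work of Itenberg, Bertrand, Bihan and Brugall\'e \cite{I,Be,BB,Br}. Those proofs cut the variety into simple pieces, as does the study of tropical multiplicities by Nicaise, Payne and Schroeter \cite{NPS}. We know no such decomposition of $\hC^{[n]}$. Instead we express the diagonal as a Chern class of an Ext complex, following Ellingsrud--Str\o mme, Beauville and Markman \cite{ES,B,Ma}; see \cite{Fu} for real loci of moduli spaces of that kind. Here the expression has an error term, supported where an $\Ext^2$ group is nonzero. All the results above come from the fact that the error term misses the graph of the Galois action.

\begin{thm}\label{thm:van}
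Let $k$ be an algebraically closed field with a non-archimedean absolute value and an isometric automorphism $\tau$. Let the $p_i\in T(k)$ be tropically general and fixed by $\tau$. Then for all $x=(C,Z,W)\in\hC^{[n]}(k)$,
\[\Ext^2\big(G_x,\,I_{\tau W}(L)\big)=0.\]
\end{thm}

\begin{rem}
For $\delta\le1$ we have $\hC^{[n]}=\cC^{[n]}$. For larger $\delta$ we assert nothing about the ordinary cohomology of the singular space $\cC^{[n]}$. Nor do we compare $\widehat N^\delta(y)$ with the invariant which \cite{GS1} attaches to a general linear subsystem.
\end{rem}

\section{Diagonal arguments}\label{sec:diag}

Here we deduce Theorems~\ref{thm:res}, \ref{thm:real} and \ref{thm:padic} from Theorem~\ref{thm:van}.

\subsection{The points}\label{sec:points}

Choose a basis $u,v$ of the characters of $T$ in which the monomials spanning $H^0(L)$ have pairwise distinct exponents of $v$. Let $w\ge1$ bound the differences between their exponents, in either variable. Write $p_i=(u_i,v_i)$, $s_i=\log|u_i|$ and $b_i=\log|v_i|$. We require:
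\begin{itemize}
\item[(G1)] The $p_i$ impose independent conditions on $|L|$, and no member of $\P^\delta$ is bad.
\item[(G2)] For each $I\subset\{1,\dots,r\}$, the space of members of $\P^\delta$ singular at all $p_i$, $i\in I$, is empty or has codimension $2|I|$.
\item[(G3)] There is no nontrivial relation $\sum_i(d_ib_i-e_is_i)=0$ with integers $|d_i|,|e_i|\le2w^2$. In particular the $s_i$ are distinct.
\end{itemize}

Condition (G1) holds on a dense open subset of $T^r_\Q$, since $|L|$ has no base points and the bad locus has dimension $<r$.

So does (G2). Suppose that general double points $p_i$, $i\in I$, impose $\gamma$ conditions on $|L|$ and lie on a reduced curve. The pairs $(C,(p_i)_{i\in I})$ then form a family of dimension $\dim|L|-\gamma+2|I|$, generically finite over its image in $|L|$. Differentiating $F(p_i)=0$, where $F$ is the equation of $C$, shows that the tangent vectors to this image are sections vanishing at the $p_i$. So the dimension is at most $\dim|L|-|I|$, and $\gamma=3|I|$. Each remaining point imposes one more condition.

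A Laurent polynomial cannot vanish at a point where its terms have distinct absolute values. Hence any given dense open condition on $T^r_\Q$ holds outside finitely many hyperplanes in $\R^{2r}$. The hyperplanes in the definition of tropical generality are those needed for (G1)--(G3), and for one further open condition stated in the proof of Corollary~\ref{cor:W}.

Put $X:=\hC^{[n]}$. For $x=(C,Z,W)$ and an equation $F$ of $C$ we have exact sequences
\begin{equation}\label{seq}
0\to\oO\xrightarrow{F}I_Z(L)\to G_x\to0,\qquad 0\to I_W(L)\to I_Z(L)\to\bigoplus_iQ_i\to0,
\end{equation}
with $Q_i\cong\oO_{p_i}$, and quotient maps $\lambda_i\colon G_x\to Q_i$. Data belonging to a second point $x'$ carry a prime. Consider the closed subset
\[B:=\{(x,x')\in X\times X:\ \Ext^2(G_x,I_{W'}(L))\ne0\}.\]
For tropically general points, Theorem~\ref{thm:van} with $\tau=\mathrm{id}$ says that $B$ misses the diagonal.

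\begin{lem}\label{lem:transfer}
For subtropical points, $B(\C)$ contains no point $(x,x)$ and no point $(x,\bar x)$.
\end{lem}
\begin{proof}
Let $R$ be the real closed field of real Hahn series in $t^{-1}$, with $\log|t^a|=a$. By Theorem~\ref{thm:van} for $k=R[\sqrt{-1}]$, the assertion holds for the configuration $(\pm t^{s_i},\pm t^{b_i})$ over $R$. By the Tarski--Seidenberg theorem the assertion, together with (G1) and (G2), is equivalent to a Boolean combination of polynomial inequalities in the coordinates of the $p_i$. These hold in $R$ exactly when they hold for all large real $t$.
\end{proof}

\subsection{The resolution}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Fix a geometric point $x$ and put $G=G_x$. The relative Hilbert scheme $\cC^{[n]}_{|L|}$ of the complete system parameterizes pairs $\oO\to I_Z(L)$. At $(C,Z)$ it has tangent space $\Ext^1(G,I_Z(L))$ and obstruction space $\Ext^2(G,I_Z(L))$ \cite{He}. We have $\Ext^2(G,I_W(L))=0$ because $(x,x)\notin B$, and $\Ext^2(G,Q_i)=0$ because $G$ is pure. By \eqref{seq}, the obstruction space vanishes and
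\begin{equation}\label{onto}
\Ext^1(G,I_Z(L))\longrightarrow\bigoplus_i\Ext^1(G,Q_i)
\end{equation}
is surjective. In particular $\cC^{[n]}_{|L|}$ is smooth at $(C,Z)$, of dimension $n+r+\delta$.

Let $\gamma_i\ge1$ be the number of generators of $G$ at $p_i$. Near $p_i$, the universal sheaf is the cokernel of a $\gamma_i\times\gamma_i$ matrix whose determinant defines the curve. The value $M_i$ of this matrix at $p_i$ is a matrix of functions on $\cC^{[n]}_{|L|}$ vanishing at $(C,Z)$. Locally,
\[\cC^{[n]}=\{\det M_i=0\text{ for all }i\},\qquad X=\{\lambda_iM_i=0\text{ for all }i\}\subset\cC^{[n]}_{|L|}\times\prod_i\P^{\gamma_i-1}.\]
The differential of $(\lambda_iM_i)_i$ for fixed $\lambda_i$ is \eqref{onto}, up to sign. Hence $X$ is smooth of dimension $n+\delta$. Its image $\cC^{[n]}$ is therefore a complete intersection of codimension $r$. It is singular where some $\gamma_i\ge2$, and isomorphic to $X$ elsewhere. The maps $X\to\cC^{[n]}\to\P^\delta$ have connected fibres, so $X$ is connected.

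For smallness, consider the stratum with given $\gamma_i$, and suppose $I=\{i:\gamma_i\ge2\}$ is not empty. The curve is singular at the $p_i$ with $i\in I$, which is $2|I|$ conditions by (G2). The ideals of colength $l$ in a two-dimensional regular local ring which need at least $\gamma\ge2$ generators depend on at most $l-\binom\gamma2$ parameters \cite[\S2]{BCJ}. So the stratum has codimension at least
\[\sum_{i\in I}\Big(\binom{\gamma_i}2+2\Big)>2\sum_{i\in I}(\gamma_i-1),\]
and the right side is twice the dimension of the fibre.
\end{proof}

\subsection{The diagonal}

\begin{prop}\label{prop:diag}
In $CH^*(X\times X)_\Q$ we have
\[[\Delta_X]=\sum_a\alpha_a\times\beta_a+\Sigma,\]
where $\alpha_a,\beta_a\in CH^*(X)_\Q$, the cycle $\Sigma$ is supported on $B$, and all are defined over the ground field.
\end{prop}
\begin{proof}
A torsion sheaf has no nonzero map to a torsion free one. So on the complement of $B$ the groups $\Ext^1(G_x,I_{W'}(L))$ form a vector bundle, of rank $n+r+\delta$ by Riemann--Roch. For the same reason the connecting map
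\[\partial\colon\bigoplus_i\Hom(G_x,Q_i')\to\Ext^1(G_x,I_{W'}(L))\]
is injective at every point. Through $\lambda_i$ and $\partial$, the lines $\Hom(Q_i,Q_i')$ therefore span a subbundle of rank $r$. Let $\mathcal E$ be the quotient bundle, twisted by $\oO(-1,1)$ from $\P^\delta\times\P^\delta$. Its rank is $\dim X$.

Let $\epsilon\in\Ext^1(G_x,\oO)$ be the class of the first sequence in \eqref{seq}. Its image $F'\epsilon$ under $F'\colon\oO\to I_{W'}(L)$ defines a section of $\mathcal E$. Suppose the section vanishes at $(x,x')$. Then $F'\epsilon$ maps to zero in $\Ext^1(G_x,I_{Z'}(L))$, so some map $I_Z(L)\to I_{Z'}(L)$ sends $F$ to $F'$. Such a map is a nonzero scalar. Thus $Z=Z'$, and we may take $F=F'$. In that case a comparison of the two sequences gives $F'\epsilon=\pm\partial(\lambda_1',\dots,\lambda_r')$. This lies in the subbundle exactly when each $\lambda_i'$ factors through $\lambda_i$, that is, when $W=W'$.

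So the zero set of the section is the diagonal, and $c_{\dim X}(\mathcal E)$ is a positive multiple of $[\Delta_X]$ on the complement of $B$. The class of $\mathcal E$ is the restriction of
\[\Big(-R\Hom(G_x,I_{W'}(L))-\sum_iQ_i^\vee\boxtimes Q_i'\Big)\otimes\oO(-1,1)\in K^0(X\times X),\]
formed with the universal sheaves. Since $S$ is paved by affine spaces, $CH^*(X\times S)=CH^*(X)\otimes CH^*(S)$. By Grothendieck--Riemann--Roch, the Chern classes of this element are therefore sums of exterior products. The localization sequence for $B$ completes the proof.
\end{proof}

\subsection{Traces}

By a trace we will always mean the alternating sum of the traces on the cohomology groups. The correspondence $\alpha_a\times\beta_a$ has image in the line spanned by $\beta_a$, and trace $\deg(\alpha_a\beta_a)$. Let $\kappa_j$ be the sum of these degrees over the terms with $\beta_a$ of codimension $j$.

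\begin{lem}\label{lem:hodge}
$\chi_{-y}(X)=\sum_j\kappa_jy^j$.
\end{lem}
\begin{proof}
The action of $\Sigma$ on $H^*(X,\Omega^j)$ is given by the component of its class in the cohomology of $\Omega^{\dim X-j}\boxtimes\Omega^j$. By Serre duality and the K\"unneth formula, the trace is, up to sign, the integral of this component over the diagonal. The component comes from cohomology with supports in $B$, so the integral is zero. By Proposition~\ref{prop:diag}, the trace $\sum_i(-1)^{i+j}h^i(\Omega^j)$ of the identity equals $\kappa_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The number $\chi(X(\R))$ is the trace of complex conjugation $\iota$ on $H^*(X(\C),\Q)$. The trace of $\iota^*\circ\Sigma$ is, up to sign, the intersection number of $\Sigma$ with the graph of $\iota$. It vanishes by Lemma~\ref{lem:transfer}. On the class of a real cycle of codimension $j$, $\iota^*$ acts by $(-1)^j$. Hence $\chi(X(\R))=\sum_j(-1)^j\kappa_j$. This is $\sigma(X)$ by Lemma~\ref{lem:hodge} and the Hodge index theorem.
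\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Let $\gamma\in\operatorname{Gal}(\overline K/K)$ lift the $e$-th power of the geometric Frobenius, $e\ge0$. Such elements are dense. The class $\beta_a$, of codimension $j$, spans a copy of $\Q_\ell(-j)$ in $H^{2j}(X_{\overline K},\Q_\ell)$ if it is nonzero. By Proposition~\ref{prop:diag} and Lemma~\ref{lem:hodge}, it is enough to show that $\gamma\circ\Sigma$ has trace zero.

Let $\mathcal X$ be a flat projective model of $X$ over $\oO_K$, and $\mathcal B_0$ the special fibre of the closure of $B$ in $\mathcal X\times\mathcal X$. Let $\Phi(\mathcal X)\subset\mathcal B_0$ be the union of the closed subschemes $\{\pr_1=\Fr^e\pr_2\}$ and $\{\pr_2=\Fr^e\pr_1\}$, where $\Fr$ is the $q$-power Frobenius. The class of $\Sigma$ is a cohomological correspondence supported on $B$. It specializes to a cohomological correspondence on the nearby cycles, supported on $\mathcal B_0$ and with the same action on cohomology \cite[\S1]{Fj}. The element $\gamma$ acts by a correspondence supported on the graph of $\Fr^e$. By the Lefschetz--Verdier formula \cite[Cor.~1.2.6]{V}, the trace of the composite is a sum over the components of its fixed locus. So it vanishes if $\Phi(\mathcal X)$ is empty for some model.

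Suppose that no $\Phi(\mathcal X)$ is empty. The adic space $B^{\rm ad}$ is quasi-compact, its specialization maps to the $\mathcal B_0$ are continuous and surjective, and the models form a directed system. Hence some $z\in B^{\rm ad}$ specializes into every $\Phi(\mathcal X)$. As $\Fr$ is the identity on underlying spaces, $\pr_1z$ and $\pr_2z$ have the same specialization in every model. They are therefore the same point $x\in X^{\rm ad}$.

Passing to rank one generizations, we obtain two isometric $K$-embeddings $\iota_1,\iota_2$ of the completed residue field of $x$ into that of $z$, with $(\iota_1x,\iota_2x)\in B$. Any two valued extensions of a non-archimedean field embed in a common one. Using this alternately for $\iota_2\iota_1^{-1}$ and for its inverse, and taking the union, we extend $\iota_2\iota_1^{-1}$ to an isometric automorphism $\tau$ of an algebraically closed valued field $k$. Then $(\iota_1x,\tau\iota_1x)\in B(k)$, contrary to Theorem~\ref{thm:van}.
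\end{proof}

\section{Vanishing for tropical points}\label{sec:van}

By Serre duality, Theorem~\ref{thm:van} asserts that every map
\[h\colon I_{\tau W}(L)\to G_x\otimes\omega_S\]
is zero. If $C$ is smooth and $\tau x=x$, then $h$ is a function on $C$ with simple poles at the $p_i$ and zeros along $\partial S$. The locus where $|h|$ is maximal tropicalizes to a bounded graph whose ends are marked points. The tropical Menelaus relation \cite{M2} for this graph contradicts (G3). In general $h$ also has poles on $\tau Z$, which we cannot control. We remove them by replacing $|h|$ with the spectral radius of a semilinear operator.

\subsection{Laffey's lemma}

Let $E$ be a finite-dimensional vector space over a field with an automorphism $\tau$. An \emph{almost commuting pair} on $E$ consists of a $\tau$-semilinear operator $\Theta$ and a linear operator $Y$ such that $[\Theta,Y]$ has rank $\le1$. For linear operators, the next lemma is the key to Laffey's triangularization theorem \cite{La}; the proof is that of \cite{CLR}.

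\begin{lem}\label{lem:laffey}
On each composition factor of an almost commuting pair, each of the two operators is zero or bijective.
\end{lem}
\begin{proof}
Let $P$ be either operator and $P'$ the other. If $\ker P$ is not $P'$-stable, there is $f\in\ker P$ with $[P,P']f=PP'f\ne0$. Then the image of the commutator lies in $\operatorname{im}P$, and so $\operatorname{im}P$ is $P'$-stable. Thus either $\ker P$ or $\operatorname{im}P$ is stable under both operators.
\end{proof}

Now suppose that the field has a $\tau$-invariant non-archimedean absolute value with divisible value group. Let $\oo$ be the valuation ring. A \emph{lattice} is the $\oo$-span of a basis, and a tilde denotes reduction modulo the maximal ideal. For a linear or semilinear operator $P$ put
\[\rho_j(P):=\lim_{N\to\infty}\tfrac1N\log\|\wedge^jP^N\|,\]
where the norm is the largest absolute value of a matrix entry. This does not depend on the basis. If $\rho_1(P)\le0$, let $\mu(P)$ be the largest $j\ge0$ with $\rho_j(P)=0$. When $P$ preserves a lattice, $\mu(P)$ is the rank of $\tilde P^N$ for large $N$.

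\begin{lem}\label{lem:lattice}
An almost commuting pair with $\rho_1(\Theta)\le0$ and $\rho_1(Y)\le0$ preserves a lattice.
\end{lem}
\begin{proof}
We first recall the case of one operator $P$ with $\rho_1(P)\le0$; compare \cite[Ch.~14]{K}. Let $P^mf=\sum_{j<m}a_jP^jf$ be the first relation among the iterates of a vector $f$. We claim that $a_j\in\oo$. If not, divide $P$ by a scalar of absolute value $\max_j|a_j|^{1/(m-j)}>1$. The new coefficients lie in $\oo$ and one is a unit. So the new operator has $\rho_1<0$, yet its reduction on the $\oo$-span of the iterates of $f$ is not nilpotent. This is absurd.

For the pair, we may assume that there is no proper nonzero invariant subspace. Indeed, in block triangular form the off-diagonal blocks can be made integral by rescaling. Write $[\Theta,Y]f=\phi(f)A$, with $A\ne0$ and $\phi$ a semilinear form, possibly zero. By the first paragraph,
\[\Lambda:=\sum_{a,b\ge0}\oo\,Y^a\Theta^bA\]
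is finitely generated. We have
\[\Theta Y^af=Y^a\Theta f+\sum_{j<a}\phi(Y^jf)\,Y^{a-1-j}A.\]
So $\Lambda$ spans an invariant subspace, and is a lattice. It is preserved by the pair if all $\phi_{ab}:=\phi(Y^a\Theta^bA)$ lie in $\oo$.

Suppose they do not. The $\phi_{ab}$ are bounded, and for fixed $b$ their absolute value is largest for some $a<\dim E$. So $\max_{a,b}|\phi_{ab}|^{1/(b+1)}>1$ is attained. Divide $\Theta$ and $\phi$ by a scalar of this absolute value. Now all $\phi_{ab}$ lie in $\oo$, one of them is a unit, and the new $\Lambda$ is preserved. Since $\rho_1(\Theta)<0$, Lemma~\ref{lem:laffey} shows that $\tilde\Theta$ vanishes on the composition factors of $(\tilde\Theta,\tilde Y)$. Hence $Y^a\Theta^b[\Theta,Y]$ has nilpotent reduction, and so has $\rho_1<0$. But it multiplies the vector $Y^a\Theta^bA$ by $\tau^b(\phi_{ab})$, which is a unit for some $a,b$. This is a contradiction.
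\end{proof}

Let $k$ and $\tau$ be as in Theorem~\ref{thm:van}, and extend $\tau$ to $k(z_1,\dots,z_m)$ by fixing the variables. For $a\in\R^m$ let $|\cdot|_a$ be the Gauss norm with $\log|z_j|_a=a_j$, and write $\rho_j(P;a)$ for the corresponding limits. For nonzero $\vartheta\in\tilde k(z_1,\dots,z_m)$, let $\trop\vartheta(a)$ be $\log|\vartheta|_a$ for the trivial absolute value on $\tilde k$. This is piecewise linear in $a$ with integer slopes, and is unchanged when $\tau$ is applied to $\vartheta$.

\begin{lem}\label{lem:perturb}
Let a semilinear operator $P$ preserve a lattice for $|\cdot|_0$. Let $\mu$ be the dimension of the stable image of $\tilde P$, and $\vartheta$ the determinant of $\tilde P$ in a basis of that image. Then $\rho_\mu(P;a)=\trop\vartheta(a)$ for all $a$ near $0$.
\end{lem}
\begin{proof}
The operator $\wedge^\mu\tilde P$ is the direct sum of a nilpotent operator and the operator $\vartheta\tau$ on a line. Lift a basis adapted to this sum, and fix $N$ large. One diagonal entry $\alpha$ of $\wedge^\mu P^N$ reduces to $\vartheta\,\tau(\vartheta)\cdots\tau^{N-1}(\vartheta)$, and all other entries reduce to zero. For $a$ near $0$, the entry $\alpha$ is still strictly larger than all the others. Hence $N\rho_\mu(P;a)=\log|\alpha|_a=N\trop\vartheta(a)$.
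\end{proof}

\subsection{An operator attached to $h$}

We may enlarge $k$. Adjoining $\tau$-fixed variables with Gauss norms, we arrange that the fixed field $k^\tau$ has elements of every absolute value and has infinite residue field.

View $F$ as a Laurent polynomial in $u,v$, and let $\Gamma\subset\R^2$ be its tropical curve, in the coordinates $(s,b)=(\log|u|,\log|v|)$. By the choice of $u,v$, the coefficient of each power of $v$ in $F$ is zero or a monomial in $u$. In particular $\Gamma$ has no vertical edges, and $C\cap T$ contains no fibre of $u$.

Let $\nu\colon S'\to S$ be a toric blow-up on which $u$ defines a morphism $\pi\colon S'\to\P^1$, and let $D_\infty$ be the section $v=\infty$. Apply $\nu^*(-)\otimes\oO(-D_\infty)$ to the sheaves $I_W(L)$, $I_W(L)/F$ and $G_x$, and call the results $M$, $G^-$ and $G^+$. We have exact sequences
\[0\to\oO(-D_\infty)\xrightarrow{F}M\to G^-\to0,\qquad0\to G^-\to G^+\to\bigoplus_iQ_i\to0.\]
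Since $R\pi_*\oO(-D_\infty)=0$, the first gives $\pi_*G^-=\pi_*M$. Identify $\omega_S$ with $\oO(-\partial S)\subset\oO$. Applying $\tau$ to coefficients, and then $h$, we get a semilinear map
\[\Theta\colon\pi_*G^-=\pi_*M\longrightarrow\pi_*G^+.\]
The two sides have the same generic fibre $E$, a vector space over $k(u)$. It is the space of sections of a torsion sheaf on $\P^1_{k(u)}$, equal to $\oO/F$ away from $v=0,\infty$. Rational functions of $v$ which are regular on its support act on $E$. We abbreviate $\rho_j(s):=\rho_j(\Theta;s)$.

\begin{lem}\label{lem:op}
\begin{enumerate}
\item If $Y\in k^\tau(v)$ has degree one and is regular on the support, then $(\Theta,Y)$ is an almost commuting pair.
\item There is a basis of $E$ in which the only poles of each $\wedge^j\Theta$ in $\Gm$ are simple poles at the $u_i$. For $c\in k^*$ with $F(u,c)\ne0$, the operator $\frac{v-v_i}{v-c}\Theta$ has, in this basis, no poles in $\Gm$ other than the $u_l$ with $l\ne i$ and the zeros of $F(u,c)$.
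\item $\rho_1(s)\to-\infty$ as $s\to\pm\infty$.
\item If $\Theta$ is nilpotent on $E$, then $h=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On $\P^1_{k(u)}$ the sheaf $M$ is invertible at the pole of $Y$. The sections $f$ of $M$ vanishing there form a subspace of codimension $\le1$. For these, $Yf$ is again a section of $M$, so $\Theta Yf=Y\Theta f$.

(2) Take a $k[u^{\pm1}]$-basis of $\pi_*G^-|_{\Gm}$ modulo torsion. The quotient $\pi_*G^+/\pi_*G^-$ has length $\le1$ at each $u_i$ and vanishes elsewhere, which gives the first assertion. Away from the zeros of $F(u,c)$, the function $\frac{v-v_i}{v-c}$ is regular on the support of $G^+$, and it annihilates $Q_i$. This gives the second.

(3) Put $u=\xi^e$, and repeat the construction on a toric resolution of the base change of $S'$ to the $\xi$-line. This replaces $(E,\Theta)$ by its extension to $k(\xi)$. The divisor $\nu^*\partial S$ contains every boundary component of $S'$. So for large $e$, both $\xi$ and $\xi^{-1}$ are sections of the pullback of $\oO(\partial S)$. Then $\xi^{\pm1}h$ are regular maps to $G^+$. Hence in a suitable basis all entries of $\Theta$ vanish at $\xi=0$, and in another they all vanish at $\xi=\infty$.

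(4) As $C$ is reduced and $G_x$ is pure, it suffices to show that $h$ vanishes at the generic point of each component $C_1$ of $C$. If $C_1\subset\partial S$, then $h$ induces a map of line bundles $I_{\tau Z}\oO_{C_1}\to I_Z\oO_{C_1}\otimes\omega_S$. The two ideals have the same degree, and $\omega_S$ has negative degree on $C_1$ by (G1). So the map is zero.

Otherwise write $F=F_1F_2$, where $F_1\in k[u,v]$ is the equation of $C_1$. Then $\tau(F_2)$ is prime to $F_1$. For if not, $C-\tau^{-1}C_1+C_1$ would be a non-reduced curve in $|L|$. It would contain all the $p_i$, since they are fixed by $\tau$, contrary to (G1).

Let $E_1\subset E$ be the summand supported on $C_1$. The projection $e_1$ onto it is a polynomial in $Y=(v-c)^{-1}$, for general $c\in k^\tau$. By Lemma~\ref{lem:laffey}, $\Theta$ vanishes on the composition factors of $(\Theta,Y)$, so $e_1\Theta$ is nilpotent. The elements of $E_1$ correspond to the sections $F\cdot f/F_1=F_2f$ of $M$, where $f\in k(u)[v]$ has smaller degree than $F_1$. On these,
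\[e_1\Theta(F_2f)=h_1\,\tau(F_2)\,\tau(f)\bmod F_1,\]
where $h_1\in k(C_1)$ is the generic value of $h$ on $C_1$. If $h_1\ne0$, then $e_1\Theta$ is injective on $E_1\ne0$, a contradiction.
\end{proof}

\subsection{A maximum principle}

To prove Theorem~\ref{thm:van}, we assume that $\Theta$ is not nilpotent and derive a contradiction.

\smallskip
\noindent\emph{Step 1. Normalization.}
If a rational function of $u$ has no poles with $\log|u|$ in an open interval $J$, then the logarithm of its Gauss norm is convex on $J$. The same follows for $\rho_j(P;s)$ when the matrix of $P$ has no such poles. A convex function with an interior maximum is constant, so:
\begin{equation}\label{max}
\text{if $P$ has no poles over $J$ and $\rho_1(P;s)\le0$ on $J$, then $\mu(P;s)$ is constant on $J$.}
\end{equation}
By Lemma~\ref{lem:op}(2), $\rho_j$ is convex away from the $s_i$. Applying convexity to $(u-u_i)\wedge^j\Theta$ gives
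\begin{equation}\label{conv}
\rho_j(s)+\max(s,s_i)\ \text{ is convex near }s_i.
\end{equation}
As $\Theta$ is bijective on its nonzero stable image, $\rho_1$ is finite, hence continuous. By Lemma~\ref{lem:op}(3) it has a maximum, and we scale $h$ to make this maximum $0$. Then $\mu(s):=\mu(\Theta;s)$ is positive for some $s$. It is constant on each component of $\R\smallsetminus\{s_1,\dots,s_r\}$, and zero on the unbounded ones.

\smallskip
\noindent\emph{Step 2. The curve on which the maximum is attained.}
Fix $a=(s,b)\in\R^2$, and put $\mu=\mu(s)$. Rescale $u,v$ by elements of $k^\tau$ to move $a$ to the origin, and scale $F$ to have norm one. Choose a unit $c_0\in k^\tau$ with $\tilde F(u,\tilde c_0)\ne0$, and put $Y=(v-c_0)^{-1}$. The eigenvalues of $Y$ have absolute value $\le1$. By Lemma~\ref{lem:lattice}, $\Theta$ and $Y$ preserve a lattice. Let $\Pi$ be the direct sum of those composition factors of $(\tilde\Theta,\tilde Y)$ on which $\tilde\Theta$ is bijective. On the others $\tilde\Theta$ is zero, so $\dim\Pi=\mu$.

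Let $c$ be a variable. On $E$, the operator
\[\frac{v-c}{v-c_0}=1+(c_0-c)Y\]
has determinant $(c/c_0)^jF(u,c)/F(u,c_0)$ for some $j\in\Z$. Therefore the determinant of its reduction on $\Pi$ is $U_a(u,c)/U_a(u,\tilde c_0)$, for a polynomial $U_a\in\tilde k[u^{\pm1},v]$ dividing $v^j\tilde F$. Put
\[m(a):=\deg_vU_a,\qquad\mathcal U_a(a'):=\trop U_a(a'-a).\]

Let $c'$ be a second variable, and consider $\Psi:=\frac{v-c'}{v-c}\,\Theta$ over $k(u,c,c')$. It preserves the extended lattice, and its reduction preserves the composition series. The reduction vanishes on the factors outside $\Pi$. On $\Pi$ it has determinant $\vartheta(u)\,U_a(u,c')/U_a(u,c)$, where $\vartheta$ is the determinant of $\tilde\Theta$ on $\Pi$. We apply Lemma~\ref{lem:perturb} to $\Theta$ and $\Psi$, and return to the original coordinates. For $(s',b',b'')$ near $(s,b,b)$ we get
\begin{align}
\rho_\mu(s')&=\trop\vartheta(s'-s),\label{int}\\
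\rho_\mu(\Psi;s',b',b'')&=\rho_\mu(s')+\mathcal U_a(s',b'')-\mathcal U_a(s',b').\label{glue}
\end{align}
The left side of \eqref{glue} involves no choices, and $m(a)$ is its right derivative in $b''$ at $(s,b,b)$. So $m(a)$ is independent of the choices. If $s$ is not one of the $s_i$, then $\mu$ is constant near $s$, and \eqref{glue} also gives
\begin{equation}\label{loc}
m(a')=\partial_b^+\mathcal U_a(a')\quad\text{for all $a'$ near $a$}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The moment.}
Let $s$ be different from the $s_i$. For $a\notin\Gamma$, both $\tilde F$ and $U_a$ are monomials. So by \eqref{loc}, $b\mapsto m(s,b)$ is a nondecreasing step function which jumps only on $\Gamma$. Define
\[\eta(s):=\sum_{b}b\cdot\big(m(s,b+)-m(s,b-)\big).\]
Let $a=(s,b)\in\Gamma$. The extreme coefficients of $U_a$ as a polynomial in $v$ divide those of $\tilde F$, and so are monomials in $u$. Say the extreme terms are multiples of $u^\alpha v^l$ and $u^{\alpha'}v^{l'}$, with $l\le l'$. By \eqref{loc}, for $s'$ near $s$ the jumps near $a$ contribute
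\[(l'-l)\,b+(\alpha-\alpha')(s'-s)\]
to $\eta(s')$. Here $|\alpha-\alpha'|\le w$. There are at most $w$ points of $\Gamma$ over $s$, and the jumps at them total at most $w$. Hence on each component of $\R\smallsetminus\{s_1,\dots,s_r\}$ the function $\eta$ is affine, with integer slope of absolute value $\le w^2$. On the unbounded components it is zero.

\smallskip
\noindent\emph{Step 4. Crossing a marked point.}
Let $(s_i,b)\notin\Gamma$. Note that $b\ne b_i$, since $p_i\in C$. Choose $c\in k^\tau$ with $\log|c|=b$. Choose an open interval $J\ni s_i$ which contains no other $s_l$, and such that $J\times\{b\}$ misses $\Gamma$.

For $s\in J$ we may carry out Step 2 at $(s,b)$ with $Y=c/(v-c)$. The eigenvalues of $\tilde Y$ are then $0$ and $-1$. By Lemma~\ref{lem:laffey}, applied to $\tilde Y$ and to $1+\tilde Y$, the operator $\tilde Y$ equals $0$ or $-1$ on each composition factor. The factors of $\Pi$ on which it is $-1$ have total dimension $m(s,b)$. Put
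\[f:=\begin{cases}\dfrac c{v_i}\cdot\dfrac{v-v_i}{v-c}=\dfrac c{v_i}+\Big(\dfrac c{v_i}-1\Big)Y&\text{if }b<b_i,\\[3mm]
\dfrac{v-v_i}{v-c}=1+\Big(1-\dfrac{v_i}c\Big)Y&\text{if }b>b_i.\end{cases}\]
Then $f$ preserves the lattice, with reduction $-\tilde Y$ in the first case and $1+\tilde Y$ in the second. So $\mu(f\Theta;s)$ is $m(s,b)$ in the first case and $\mu(s)-m(s,b)$ in the second. By Lemma~\ref{lem:op}(2), $f\Theta$ has no poles over $J$. By \eqref{max}, $\mu(f\Theta;s)$ is constant on $J$.

Let $d_i:=\mu(s_i+)-\mu(s_i-)$. We have shown that, as $s$ crosses $s_i$, the number $m(s,b)$ is unchanged if $b<b_i$ and changes by $d_i$ if $b>b_i$. So the total of the jumps of $m(s,\cdot)$ near $(s_i,b_i)$ changes by $d_i$, and the total near any other point of $\Gamma$ over $s_i$ does not change. It follows that $|d_i|\le w$ and
\[\eta(s_i+)-\eta(s_i-)=d_ib_i.\]

\smallskip
\noindent\emph{Step 5. Conclusion.}
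Let $e_i$ be the change in the slope of $\eta$ at $s_i$, so that $|e_i|\le2w^2$. For $s\gg0$,
\[0=\eta(s)=\sum_i\big(d_ib_i+e_i(s-s_i)\big).\]
Thus $\sum_i(d_ib_i-e_is_i)=0$, and (G3) forces all $d_i=0$. Hence $\mu$ vanishes away from the $s_i$, and $\mu:=\mu(s_i)$ is positive for some $i$. The function $\rho_\mu$ then has a strict local maximum at $s_i$. By \eqref{int} its slopes on the two sides are integers, so the slope drops by at least $2$. This contradicts \eqref{conv}.

Therefore $\Theta$ is nilpotent, and $h=0$ by Lemma~\ref{lem:op}(4). This proves Theorem~\ref{thm:van}.\qed

\section{Real curves and secant planes}

It remains to prove Corollaries~\ref{cor:conj} and \ref{cor:W}, and Theorem~\ref{thm:sec}.

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The case $n=0$ is trivial. If $r=0$, then $T$ acts on the smooth variety $\cC^{[n]}$ with finitely many fixed points, all real. The Bia\l ynicki-Birula cells are then defined over $\R$, and both sides count them with the sign $(-1)^{\dim}$.

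Let $n,r\ge1$. If $\delta\ge2$, some $C\in\P^\delta$ is singular at $p_1$. Take a reduced $Z\subset C$ containing $p_1$. Near $(C,Z)$, the scheme $\cC^{[n]}$ has codimension $n$ in $\P^\delta\times S^{[n]}$ and is defined by $n$ equations, one of which has zero differential. So it is singular. Smoothness thus forces $\delta\le1$, which is admissible on $\P^2$. Now apply Theorems~\ref{thm:res} and \ref{thm:real}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
In both cases the reduced curves of cogenus $\ge\delta$ have codimension $\ge\delta$ in $|L|$, and those which are not $\delta$-nodal have codimension $>\delta$; see \cite[Prop.~2.1]{KST} and \cite[\S2]{CH}. So it is a dense open condition on the $p_i$ that $\P^\delta$ contains finitely many such curves, all $\delta$-nodal and smooth at the $p_i$.

Put $\zeta=z/(1-z^2)$. For a real curve $C\in\P^\delta$, with fibre $\widehat C^{[n]}$ in $\hC^{[n]}$, let
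\[R_C:=(1-z^2)^{1-g}\sum_n\chi\big(\widehat C^{[n]}(\R)\big)z^n\in\Z[[\zeta]].\]
By Theorem~\ref{thm:real} for $n\le\delta$, the number $\widehat N^\delta(-1)$ is the integral of the coefficient of $\zeta^\delta$ in $R_C$ over $\P^\delta(\R)$, with respect to the Euler characteristic.

For a smooth curve $R_C=1$. Comparison with the normalization shows that in general $R_C$ is a product of local factors, one for each real singular point or conjugate pair. Each factor is the corresponding series of a real rational curve with only that singularity or pair, marked if it is one of the $p_i$. This series is a polynomial in $\zeta$ of degree at most the arithmetic genus of the rational curve, by the argument of \cite[Prop.~15, Cor.~17]{GS1}. That argument uses only the Abel--Jacobi map and Serre duality, and so applies to real points. It allows our extra weight $\chi(\P^{\gamma_i-1}(\R))$, because the number of generators of a torsion free sheaf on a planar curve is unchanged by twisting and by dualizing.

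So $R_C$ has degree at most the cogenus of $C$, and only the $\delta$-nodal curves contribute. The factor is $1+\zeta$ for a solitary node, $1-\zeta$ for a node with real branches, and $1+\zeta^2$ for a conjugate pair. A real $\delta$-nodal curve therefore contributes $(-1)^\delta(-1)^{\#\text{solitary nodes}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sec}]
Let $\tau$ be complex conjugation, or an element of $\operatorname{Gal}(\overline K/K)$. Let $Z$ be a subscheme as in the statement, and suppose that $Z':=\tau Z$ differs from $Z$. Put $W=Z\cup\{p_1,\dots,p_r\}$ and $W'=\tau W$. Then
\[h^0(I_W(L))\ge(\delta+1)-(n-1)=2n,\]
and there is a nonzero linear form $\phi$ on $H^1(I_{W'}(L))$.

Each $F\in H^0(I_W(L))$ gives a map
\[F^*\colon\Ext^1(I_Z(L),I_{W'}(L))\to H^1(I_{W'}(L)).\]
Since $F(p_i)=0$, it kills the image of $\bigoplus_i\Hom(I_Z(L),Q_i')$. The quotient by this image embeds in $\Ext^1(I_Z,I_{Z'})$, which has dimension $2n-1$ because $Z\ne Z'$. Hence $\phi\circ F^*=0$ for some $F\ne0$. Let $x=(\{F=0\},Z,W)$. By \eqref{seq}, the cokernel of $F^*$ embeds in $\Ext^2(G_x,I_{W'}(L))$, which is therefore nonzero. This contradicts Lemma~\ref{lem:transfer} in the real case, and Theorem~\ref{thm:van} in the $p$-adic case.
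\end{proof}

\begin{thebibliography}{NPS}

\bibitem[B]{B} A. Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in: Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

\bibitem[BB]{BB} B. Bertrand and F. Bihan, \emph{Euler characteristic of real nondegenerate tropical complete intersections}, arXiv:0710.1222.

\bibitem[BCJ]{BCJ} A. Bayer, H. Chen and Q. Jiang, \emph{Brill--Noether theory of Hilbert schemes of points on surfaces}, arXiv:2304.12016.

\bibitem[Be]{Be} B. Bertrand, \emph{Euler characteristic of primitive $T$-hypersurfaces and maximal surfaces}, arXiv:math/0602534.

\bibitem[BG]{BG} F. Block and L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016).

\bibitem[Br]{Br} E. Brugall\'e, \emph{Euler characteristic and signature of real semi-stable degenerations}, arXiv:2110.09173.

\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).

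\bibitem[CLR]{CLR} M.-D. Choi, C. Laurie and H. Radjavi, \emph{On commutators and invariant subspaces}, Linear and Multilinear Algebra 9 (1981).

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\P^2$}, J. Reine Angew. Math. 441 (1993).

\bibitem[Fj]{Fj} K. Fujiwara, \emph{Rigid geometry, Lefschetz--Verdier trace formula and Deligne's conjecture}, Invent. Math. 127 (1997).

\bibitem[Fu]{Fu} L. Fu, \emph{Maximal real varieties from moduli constructions}, arXiv:2303.03368.

\bibitem[GS1]{GS1} L. G\"ottsche and V. Shende, \emph{Refined curve counting on complex surfaces}, Geom. Topol. 18 (2014); arXiv:1208.1973.

\bibitem[GS2]{GS2} L. G\"ottsche and V. Shende, \emph{The $\chi_{-y}$-genera of relative Hilbert schemes for linear systems on Abelian and K3 surfaces}, arXiv:1307.4316.

\bibitem[He]{He} M. He, \emph{Espaces de modules de syst\`emes coh\'erents}, Internat. J. Math. 9 (1998).

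\bibitem[I]{I} I. Itenberg, \emph{Topology of real algebraic $T$-surfaces}, Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem[IM]{IM} I. Itenberg and G. Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, arXiv:1201.0451.

\bibitem[K]{K} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[KST]{KST} M. Kool, V. Shende and R. P. Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. 15 (2011).

\bibitem[La]{La} T. J. Laffey, \emph{Simultaneous triangularization of matrices: low rank cases and the nonderogatory case}, Linear and Multilinear Algebra 6 (1978).

\bibitem[Le]{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

\bibitem[M1]{M1} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005).

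\bibitem[M2]{M2} G. Mikhalkin, \emph{Quantum indices and refined enumeration of real plane curves}, Acta Math. 219 (2017).

\bibitem[Ma]{Ma} E. Markman, \emph{Integral generators for the cohomology ring of moduli spaces of sheaves over Poisson surfaces}, arXiv:math/0406016.

\bibitem[NPS]{NPS} J. Nicaise, S. Payne and F. Schroeter, \emph{Tropical refined curve counting via motivic integration}, Geom. Topol. 22 (2018).

\bibitem[V]{V} Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, arXiv:math/0505564.

\end{thebibliography}

\end{document}
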